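# The Rate-Key Trade-off for Covert Writing on Dirty Paper

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter that knows the Gaussian interference on its channel in advance can communicate at a positive rate while a warden's observation keeps the distribution it has when nothing is sent. Lee, Wang, Khisti and Wornell found the largest such rate when the legitimate parties share a long enough secret key. This leaves a question: how much key is necessary, and what can be sent with less? We treat covertness as a realism constraint and characterize the entire rate-key trade-off when the warden is less noisy than the receiver. The result holds for parallel Gaussian channels, and whether or not the warden knows the message. For the scalar channel we give the capacity in closed form, which shows that the key rate of Lee et al. is necessary. We also characterize the trade-off under perfect covertness, for a warden with any noise level. Finally, we obtain the capacity of perfectly secure Gaussian steganography at every key rate, against an active warden restricted only by a distortion constraint.

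## I. Introduction

In covert communication, a transmitter must deliver a message while a warden remains unable to tell that anything was sent. Over a Gaussian channel, only on the order of $\sqrt n$ bits can be hidden in $n$ channel uses [1]. A warden with a better channel than the receiver has to be countered with a secret key, and the key length needed in the square-root regime is studied in [2], [3].

Positive rates become possible when the channel carries interference that the transmitter knows in advance, as in Costa's writing on dirty paper [4]. Lee, Wang, Khisti and Wornell [5] determined the covert capacity of this channel for key rates above an explicit threshold. The threshold is positive exactly when the warden is less noisy than the receiver. Their upper bound does not involve the key, so it does not determine the capacity below the threshold. Further inner and outer bounds, for keyless communication over channels with state, are given in [6]. To our knowledge, the Gaussian capacity with a limited key has remained open, as has the necessity of the threshold.

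A noiseless warden turns the problem into steganography, with the interference as covertext. Wang and Moulin [7] characterized the capacity of perfectly secure steganography on finite alphabets, and Cohen and Lapidoth [8] solved the Gaussian watermarking game, which has no covertness constraint. Neither capacity theorem restricts the key. A finite key is considered in [9] for a different model, watermarking in the latent space of a generator, where the key budget is met by adding independent noise to Costa's auxiliary variable.

Our starting point is the work of Hamdi and Gündüz [10] on compression with side information under a realism constraint, which builds on [11]–[13]. They index a codebook by a virtual message, which the encoder selects and the decoder recovers from its own observation. Soft covering then matches the source distribution and the output distribution at once, and a last correction makes the output distribution exact. In our problem the interference takes the place of the source, the warden's observation that of the reconstruction, and the key that of the common randomness. The resulting inner bound has the form of the one in [5]. The main new step is a matching converse.

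In Section II we formulate the problem and compare perfect with near-perfect covertness. In contrast with realism, the two are not always equivalent. Section III states the rate-key region, which is proved in Sections IV and V. In Section VI we evaluate it for the scalar channel and show that it continues to hold against an active warden.

## II. Problem formulation and a first property

### A. Notation

Logarithms are natural, and $[a]=\{1,\dots,\lceil a\rceil\}$. We write $\gamma$ for the standard Gaussian law, or its density, in any dimension. Differential entropy, relative entropy and total variation distance are denoted by $h$, $D(\cdot\|\cdot)$ and $\|\cdot\|_{TV}$. A superscript $n$ denotes a block of $n$ symbols, and a subscript $l\in[L]$ denotes a subchannel.

### B. Definitions

The interference $S^n$ is i.i.d., with independent components $S_l\sim\mathcal N(0,q_l)$, $q_l>0$. For an input $X\in\mathbb R^L$, let $T=X+S$. The receiver and the warden observe each $T_l$ in independent white Gaussian noise, of variances $v_{Y,l}>0$ and $v_{Z,l}\ge0$ respectively.

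It is convenient to rescale the outputs. For $\eta\in[0,1]^L$, let $T(\eta)$ have components

$$T(\eta)_l=\sqrt{(1-\eta_l)/q_l}\;T_l+\sqrt{\eta_l}\,N_l,$$

where $N\sim\gamma$ is independent noise. The receiver observes $Y=T(\beta)$ and the warden observes $Z=T(\alpha)$, with

$$\beta_l=\frac{v_{Y,l}}{q_l+v_{Y,l}},\qquad \alpha_l=\frac{v_{Z,l}}{q_l+v_{Z,l}}.$$

When the transmitter is silent, $Z^n\sim\gamma$.

**Definition 1.** An $(n,R,R_K)$ code has a message $M$, uniform on $[e^{nR}]$, and a key $K$, uniform on a set of at most $\lceil e^{nR_K}\rceil$ elements. The variables $M,K,S^n$ are independent. A privately randomized encoder maps $(M,K,S^n)$ to $X^n$, and a decoder maps $(K,Y^n)$ to $\hat M$.

We treat two cases together, indexed by $\omega\in\{0,1\}$, and write $\Omega$ for what the warden is told.

- If $\omega=1$, then $\Omega$ is constant. This is the setting of [5].
- If $\omega=0$, then $\Omega=M$. Covertness in this case also makes the message secret.

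**Definition 2.** Fix a power $\Delta>0$. A pair $(R,R_K)$ is achievable with *near-perfect covertness* if some sequence of $(n,R,R_K)$ codes satisfies

$$\Pr(\hat M\ne M)\to0,\qquad \limsup_{n\to\infty}\tfrac1n\mathbb E\|X^n\|^2\le\Delta,$$

$$D(P_{\Omega,Z^n}\,\|\,P_\Omega\times\gamma)\to0. \tag{1}$$

It is achievable with *perfect covertness* if, in addition, the divergence in (1) is zero for all large $n$.

### C. Perfect and near-perfect covertness

**Theorem 3.** For every $\alpha\in[0,1)^L$, a pair is achievable with perfect covertness if and only if it is achievable with near-perfect covertness against the noiseless warden $\alpha=0$.

*Proof.* A Gaussian characteristic function has no zeros. Hence, given $\Omega$, we have $Z^n\sim\gamma$ if and only if $T^n$ has the law of $S^n$. Perfect covertness therefore does not depend on $\alpha$, and it remains to deduce it from (1) when $\alpha=0$.

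We use the correction of [10], [13]. By Pinsker's inequality, $\delta_n=\|P_{\Omega,Z^n}-P_\Omega\times\gamma\|_{TV}\to0$. Through a maximal coupling given $\Omega$, the encoder can draw $\tilde T^n$ that has the law of $S^n$, is independent of $\Omega$, and differs from $T^n$ with probability $\delta_n$. It sends $\tilde X^n=\tilde T^n-S^n$. The error probability grows by at most $\delta_n$, and

$$\mathbb E\|\tilde X^n\|^2\le\mathbb E\|X^n\|^2+\big(\delta_n\,\mathbb E\|\tilde X^n\|^4\big)^{1/2}. \tag{2}$$

Since $\tilde T^n$ and $S^n$ are each i.i.d. Gaussian, $\mathbb E\|\tilde X^n\|^4=O(n^2)$. The last term in (2) is thus $o(n)$. ∎

## III. Main result

For vectors of angles $\theta,\varphi$, define

$$G_\eta(\theta,\varphi)=\frac12\sum_{l=1}^L\log\frac{\sin^2\varphi_l}{\sin^2\theta_l+\eta_l\cos^2\theta_l}.$$

**Theorem 4.** Suppose that $0\le\alpha_l<\beta_l$ for every $l$. The closure of the set of pairs achievable with near-perfect covertness is the closure of

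$$\mathcal S=\left\{(R,R_K)\in\mathbb R_{\ge0}^2:\ \begin{array}{l}\exists\,(\theta,\varphi)\in\mathcal D\text{ such that}\\ R\le G_\beta(\theta,\varphi)\\ R_K\ge G_\alpha(\theta,\varphi)-\omega\,G_\beta(\theta,\varphi)\end{array}\right\},$$

where

$$\mathcal D=\left\{(\theta,\varphi):\ \begin{array}{l}0\le\theta_l\le\varphi_l\le\pi/2,\quad \varphi_l>0,\quad \theta_l+\alpha_l>0\\ \sum_l 2q_l\big(1-\cos(\varphi_l-\theta_l)\big)\le\Delta\end{array}\right\}.$$

The converse holds even if the divergence in (1) is only required to be $o(n)$.

To interpret the angles, take independent $U,U'\sim\gamma$ in $\mathbb R^L$ and set

$$T_l=\sqrt{q_l}\,(U_l\cos\theta_l+U'_l\sin\theta_l),\qquad S_l=\sqrt{q_l}\,(U_l\cos\varphi_l+U'_l\sin\varphi_l). \tag{3}$$

Then $T$ has the law of $S$, the sum in $\mathcal D$ equals $\mathbb E\|T-S\|^2$, and

$$G_\eta=I(U;T(\eta))-I(U;S). \tag{4}$$

Theorems 3 and 4 together settle perfect covertness, with no assumption on the order of the noises.

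**Corollary 5.** For any warden noise levels, the closure of the set of pairs achievable with perfect covertness is $\overline{\mathcal S}$ evaluated at $\alpha=0$.

**Remark 6.** After an orthogonal change of basis, these results cover interference with any nonsingular covariance matrix, provided that the two noise covariances are multiples of the identity.

## IV. Converse

We compare the receiver with the warden on one side and with a fictitious, noisier receiver on the other; see [14] for auxiliary receivers in general. The key limits the warden's information about $W=(M,K)$, and the power limits that of the fictitious receiver. An entropy inequality then interpolates between the two.

For $u\in[0,1]^L$, let

$$d(u)=\tfrac L2\log(2\pi e)-\tfrac1n h\big(T(u)^n\,\big|\,W\big).$$

### A. Three bounds satisfied by every code

Consider a sequence of codes as in Definition 2, with divergence $o(n)$ in (1).

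*1) The warden.* Let $m_l=\frac1n\mathbb E\|Z_l^n\|^2$. The divergence, divided by $n$, equals

$$\frac12\sum_l(m_l-1-\log m_l)+\Big[\frac12\sum_l\log(2\pi e\,m_l)-\frac1nh(Z^n|\Omega)\Big].$$

Both parts are nonnegative. Hence $m_l\to1$ and $\frac1nh(Z^n|\Omega)\to\frac L2\log(2\pi e)$. It follows that $\frac1n\mathbb E\|T_l^n\|^2\to q_l$, so every component of every $T(u)$ has average power tending to 1.

We also have

$$h(Z^n|\Omega)-h(Z^n|W)\le H(W|\Omega)\le n(R_K+\omega R)+o(n).$$

The same reasoning applies to $T(\alpha')$ whenever $\alpha_l\le\alpha_l'<1$ for all $l$, because $T(\alpha')$ can be obtained from $Z$ through a channel that preserves $\gamma$. Thus

$$d(\alpha')\le R_K+\omega R+o(1). \tag{5}$$

*2) The receiver.* Fano's inequality gives

$$nR\le I(M;Y^n|K)+o(n)\le h(Y^n)-h(Y^n|W)+o(n).$$

Bounding $h(Y^n)$ by the Gaussian entropy with the same powers, we get

$$R\le d(\beta)+o(1). \tag{6}$$

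*3) A fictitious receiver.* Pass to a subsequence along which $\frac1{nq_l}\mathbb E\langle S_l^n,T_l^n\rangle\to\rho_l\in[-1,1]$ for all $l$, and put $\psi_l=\arccos|\rho_l|$. The input power tends to $\sum_l2q_l(1-\rho_l)$, so

$$\sum_l2q_l(1-\cos\psi_l)\le\Delta. \tag{7}$$

Let $V=T(\eta)$ with $\eta\in(0,1]^L$. As $W$ is independent of $S^n$,

$$h(V^n|W)=h(V^n|W,S^n)+I(S^n;V^n,W)\ge\frac n2\sum_l\log(2\pi e\,\eta_l)+I(S^n;V^n).$$

Estimate $S_l/\sqrt{q_l}$ by $\sqrt{1-\eta_l}\,\rho_lV_l$. The average squared error tends to $1-(1-\eta_l)\rho_l^2=\sin^2\psi_l+\eta_l\cos^2\psi_l$. The Gaussian bound on $h(S^n|V^n)$ then gives

$$\tfrac1nI(S^n;V^n)\ge-\tfrac12\sum_l\log(\sin^2\psi_l+\eta_l\cos^2\psi_l)-o(1).$$

Therefore

$$d(\eta)\le\frac12\sum_l\log\Big(\cos^2\psi_l+\frac{\sin^2\psi_l}{\eta_l}\Big)+o(1). \tag{8}$$

### B. An interpolation inequality

For $L=1$, the next lemma is a linearized form of Costa's concavity of entropy power [15]. Vector inequalities of this type appear in [16], [17]. We prove the form we need by the conditioning argument of Watanabe and Oohama [17].

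We use the entropy power inequality in Lieb's form [18]. For independent vectors $A,B$ with finite entropies and second moments, and $\tau\in(0,1)$,

$$h(\sqrt\tau A+\sqrt{1-\tau}B)\ge\tau h(A)+(1-\tau)h(B). \tag{9}$$

Equality holds when $A$ and $B$ are Gaussian with the same covariance.

**Lemma 7.** Let $0\le\alpha_l<\beta_l<\eta_l\le1$ and $f_l(u)=\sin^2\theta_l+u\cos^2\theta_l$. Suppose that $\tau\in(0,1)$ satisfies

$$\tau=\frac{\eta_l-\beta_l}{\eta_l-\alpha_l}\cdot\frac{f_l(\alpha_l)}{f_l(\beta_l)}\qquad\text{for every }l. \tag{10}$$

Then, for any finite-valued $W$ and any $T^n$ with finite second moment and $d(\alpha)<\infty$,

$$d(\beta)-\tau d(\alpha)-(1-\tau)d(\eta)\le G_\beta-\tau G_\alpha-(1-\tau)G_\eta. \tag{11}$$

The right-hand side does not depend on $\varphi$.

*Proof.* Each term of (11) involves only one of $Z=T(\alpha)$, $Y=T(\beta)$ and $V=T(\eta)$. We may therefore realize them as a cascade. Dropping the index $l$, let

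$$Y=aZ+\sqrt{1-a^2}\,N',\qquad V=cY+\sqrt{1-c^2}\,N'',$$

where $a^2=\frac{1-\beta}{1-\alpha}$, $c^2=\frac{1-\eta}{1-\beta}$, and $N',N''$ are fresh standard noises.

The variables $Y-aZ$ and $V-acZ$ are linear in $(N',N'')$. Regressing the first on the second gives

$$Y=a'Z+b'V+F,$$

where $F$ is Gaussian and independent of $(W,Z^n,V^n)$, and

$$a'=\frac{a(1-c^2)}{1-a^2c^2}>0,\qquad b'=\frac{c(1-a^2)}{1-a^2c^2},\qquad \operatorname{Var}F=\frac{(1-a^2)(1-c^2)}{1-a^2c^2}.$$

Apply (9) in dimension $nL$, conditionally on $(V^n,W)$, with the coefficients acting on each subchannel separately:

$$h(Y^n|V^n,W)\ge\tau\,h\big(a'Z^n/\sqrt\tau\,\big|\,V^n,W\big)+(1-\tau)\,h\big(F^n/\sqrt{1-\tau}\big). \tag{12}$$

By the Markov property of the cascade,

$$h(Y^n|V^n,W)=h(Y^n|W)-h(V^n|W)+h(V^n|Y^n),$$

$$h(Z^n|V^n,W)=h(Z^n|W)-h(V^n|W)+h(V^n|Z^n).$$

The last term in each line depends only on the noise levels. Hence (12) bounds the left-hand side of (11) by a constant that does not depend on the law of $(W,T^n)$.

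To identify the constant, let $W$ be deterministic and let $T^n$ be i.i.d. with independent components $\mathcal N(0,q_l\sin^2\theta_l)$. Then $T(u)_l$ has variance $f_l(u_l)$, so the two sides of (11) coincide. Moreover $\operatorname{Var}(Y|V)=(1-c^2)f(\beta)/f(\eta)$, and so

$$\frac{\operatorname{Var}F}{\operatorname{Var}(Y|V)}=\frac{(\beta-\alpha)f(\eta)}{(\eta-\alpha)f(\beta)}=1-\tau.$$

The last step uses (10) and the fact that $f$ is affine. It follows that $\operatorname{Var}(a'Z|V)=\tau\operatorname{Var}(Y|V)$ in every subchannel. Thus (12) is an equality for this law, and the constant is the right-hand side of (11). ∎

### C. Choosing the fictitious receiver

We choose $\eta,\theta,\varphi$ so that (10) holds and the sum in (8) equals $G_\eta$. Fix a subchannel and drop its index. Consider the following path of pairs $(\eta,\theta)$.

1. First, $\eta$ increases from $\beta$ to 1, with $\theta=\arctan(\eta\cot\psi)\in[0,\pi/2-\psi]$. If $\psi=0$, we read this as $\theta=\pi/2$.
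2. Then $\eta=1$, and $\theta$ increases from $\pi/2-\psi$ to $\pi/2$.

Throughout, let $\varphi=\min(\theta+\psi,\pi/2)$, which is positive. At every point of the path,

$$\frac{\sin^2\varphi}{\sin^2\theta+\eta\cos^2\theta}=\cos^2\psi+\frac{\sin^2\psi}{\eta}. \tag{13}$$

On the first leg, this is the equality case of the Cauchy–Schwarz inequality for $\sin\theta\cos\psi+\cos\theta\sin\psi$. On the second leg, both sides equal 1.

The first factor in (10) is strictly increasing in $\eta$, and the second is strictly increasing in $\theta$. Along the path, their product rises continuously from 0 to $\bar\tau=(1-\beta)/(1-\alpha)<1$, and it rises strictly wherever it is positive. Given $\tau\in(0,1)$, we choose as follows in each subchannel.

- If $\tau\le\bar\tau$, take the unique point of the path that satisfies (10), and set $\alpha'=\alpha$.
- If $\tau>\bar\tau$, take the endpoint $\eta=1$, $\theta=\varphi=\pi/2$, and set $\alpha'=1-(1-\beta)/\tau\in(\alpha,\beta)$.

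In both cases (10) holds with $\alpha'$ in place of $\alpha$. A subchannel of the second kind contributes zero to every $G_u$, so $G_{\alpha'}=G_\alpha$. The angles depend continuously on $\tau$. They lie in $\mathcal D$, by (7) and because $\tau>0$ forces $f_l(\alpha_l)>0$.

By (8) and (13), $d(\eta)\le G_\eta+o(1)$. Combining this with (5), (6) and Lemma 7, and letting $n\to\infty$, gives

$$R-\tau(R_K+\omega R)\le G_\beta-\tau G_\alpha.$$

With $\Lambda(\tau)=G_\alpha-\omega G_\beta$, this reads

$$(1-\tau\omega)(R-G_\beta)\le\tau\big(R_K-\Lambda(\tau)\big). \tag{14}$$

The function $\Lambda$ is continuous on $(0,1)$ and vanishes near 1. It is nonnegative, since $G_\alpha\ge G_\beta\ge G_\eta\ge0$.

If $\Lambda(\tau)=R_K$ for some $\tau$, then (14) gives $R\le G_\beta$, so $(R,R_K)\in\mathcal S$. Otherwise $\Lambda(\tau)<R_K$ for every $\tau$. In that case $(G_\beta,R_K)\in\mathcal S$ and $R\le G_\beta+\tau R_K/(1-\tau)$. Letting $\tau\to0$ shows that $(R,R_K)\in\overline{\mathcal S}$. ∎

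## V. Achievability

### A. Informal outline

Following [10], we begin with an ideal distribution $Q$, in which a uniformly chosen codeword generates both the interference and the channel input. The codeword is indexed by the message, the key and a virtual message $M'$. Soft covering shows that $S^n$ and $Z^n$ both have nearly the required laws. Reversing the step that generates $S^n$ yields an encoder. Two rare corrections then give the power constraint and covertness in relative entropy.

### B. The random codebook

Pairs with $R=0$ are achieved by silence. It therefore suffices to treat $(\theta,\varphi)\in\mathcal D$ and rates with $0<R<G_\beta$ and $R_K>G_\alpha-\omega G_\beta$.

Let $p$ be the law of $(U,S,T,Y,Z)$ given by (3) and the channel. By (4), any $R'$ slightly smaller than $I(U;Y)-R$ satisfies

$$R'>I(U;S),\qquad R+R'<I(U;Y),\qquad R_K+\omega R+R'>I(U;Z). \tag{15}$$

Draw independent codewords $U^n(m,m',k)\sim\gamma$ for $(m,m',k)\in[e^{nR}]\times[e^{nR'}]\times[e^{nR_K}]$, and call the codebook $\mathcal C$.

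### C. The ideal distribution and soft covering

Under $Q$, the triple $(M,M',K)$ is uniform, and $(S^n,T^n,Y^n,Z^n)$ is the output of the memoryless channel $p_{S,T,Y,Z|U}$ with input $U^n(M,M',K)$.

**Lemma 8** (soft covering; [19], [11, Sec. VII]). Let $\imath$ be the information density of a pair $(U,A)$ with $I(U;A)<\infty$. Draw at least $e^{nr}$ independent codewords from $p_U^{\otimes n}$, and pass a uniformly chosen one through $p_{A|U}^{\otimes n}$. For any $r'$, the expected total variation distance between the output law and $p_A^{\otimes n}$ is at most

$$\Pr\Big(\sum_{i=1}^n\imath(U_i;A_i)>nr'\Big)+\tfrac12e^{-n(r-r')/2},$$

where the pairs $(U_i,A_i)$ are i.i.d. with law $p_{U,A}$.

For a nondegenerate Gaussian pair, $\imath$ is a quadratic polynomial, so its moment generating function is finite near zero. The bound is then exponentially small whenever $I(U;A)<r'<r$.

Apply the lemma with $A=S$ for each $(m,k)$, and with $A=Z$ for each value of $\Omega$. Note also that, averaged over $\mathcal C$, the sequence $X^n=T^n-S^n$ is i.i.d. Gaussian with power at most $\Delta$. By (15) and the Chernoff bound, the following have exponentially small means over $\mathcal C$:

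$$\|Q_{M,K,S^n}-P_{M,K}\times p_S^{\otimes n}\|_{TV},\qquad \|Q_{\Omega,Z^n}-P_\Omega\times\gamma\|_{TV},\qquad Q\big(\|X^n\|^2>n(\Delta+1)\big). \tag{16}$$

The decoder knows $K$ and estimates $(M,M')$ by maximum likelihood for the Gaussian channel $p_{Y|U}$. By the random coding theorem with (15), and by Chebyshev's inequality, the means of

$$Q(\hat M\ne M),\qquad Q\big(\|X^n\|^2>n\Delta+n^{3/4}\big) \tag{17}$$

tend to zero. By Markov's inequality, some codebook makes each of the five quantities in (16) and (17) at most six times its mean. We fix such a codebook.

### D. Construction of a code

Given $(M,K,S^n)$, the encoder draws $T^n$ from $Q_{T^n|M,K,S^n}$. The induced law and $Q$ differ only in the marginal of $(M,K,S^n)$. Their total variation distance is therefore the first quantity in (16).

The encoder then makes two corrections.

1. If $\|T^n-S^n\|^2>n(\Delta+1)$, it replaces $T^n$ by $S^n$.
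2. It applies the coupling in the proof of Theorem 3 jointly to the subchannels with $\alpha_l=0$. Given $\Omega$, these components of $Z^n$ then have exactly the law $\gamma$.

It sends $X^n=T^n-S^n$. By (16), each correction changes the input with exponentially small probability. Hence the error probability vanishes, and

$$\delta_n=\|P_{\Omega,Z^n}-P_\Omega\times\gamma\|_{TV}$$

is exponentially small. After the first correction, the power constraint holds by (17). After the second, $\mathbb E\|X^n\|^4$ and $\mathbb E\|Z^n\|^4$ are $O(n^2)$, so the power constraint is preserved as in (2).

It remains to prove (1). Let $r$ be the density of $P_{\Omega,Z^n}$ with respect to $P_\Omega\times\gamma$. Given $\Omega$, the noiseless components of $Z^n$ are standard Gaussian. Given those as well, the remaining components have density at most $\prod_{l:\alpha_l>0}(2\pi\alpha_l)^{-n/2}$. Thus $\log r\le\|z^n\|^2/2+c_0n$ for a constant $c_0\ge0$.

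We have $r\log r\le(r-1)^+(1+\log^+r)$. The measure $(r-1)^+\,d(P_\Omega\times\gamma)$ has mass $\delta_n$ and is bounded above by $P_{\Omega,Z^n}$. The Cauchy–Schwarz inequality gives

$$D(P_{\Omega,Z^n}\|P_\Omega\times\gamma)\le\delta_n(1+c_0n)+\tfrac12\big(\delta_n\,\mathbb E\|Z^n\|^4\big)^{1/2}\to0.$$

This completes the proof of Theorem 4. ∎

## VI. The scalar case

### A. The covert capacity in closed form

Let $L=1$ and $\omega=1$, which is the Gaussian model of [5]. Let $C(R_K)$ be the largest $R$ such that $(R,R_K)$ lies in the closure of the achievable set. Define

$$\psi=\arccos\max\Big(0,\,1-\frac{\Delta}{2q}\Big),\qquad \kappa(t)=\frac12\log\frac{t^2+\beta}{t^2+\alpha},$$

and put $R_1=\kappa(\cot\psi)$ and $R_2=\kappa(\beta\cot\psi)$, allowing the value $+\infty$.

**Theorem 9.** If $0\le\alpha<\beta$, then

$$C(R_K)=\begin{cases}\dfrac12\log\Big(1+\dfrac{1-\beta}{\beta-\alpha}\big(1-e^{-2R_K}\big)\Big),&0\le R_K\le R_1,\\[3mm] \dfrac12\log\dfrac{(\sin\psi+t\cos\psi)^2}{t^2+\beta},&R_1\le R_K\le R_2,\\[3mm] \dfrac12\log\Big(1+\dfrac{q\sin^2\psi}{v_Y}\Big),&R_K\ge R_2,\end{cases}$$

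where $t=\sqrt{(\beta-\alpha e^{2R_K})/(e^{2R_K}-1)}$. The function $C$ is strictly increasing up to $R_2$.

*Proof.* In Theorem 4, $G_\alpha-G_\beta=\kappa(\tan\theta)$ does not depend on $\varphi$. The best choice is therefore $\varphi=\min(\theta+\psi,\pi/2)$. With $t=\tan\theta$,

$$e^{2G_\beta}=\frac{(\sin\psi+t\cos\psi)^2}{t^2+\beta}\quad\text{if }t\le\cot\psi,\qquad e^{2G_\beta}=\frac{t^2+1}{t^2+\beta}\quad\text{if }t\ge\cot\psi.$$

The derivative of the first expression has the sign of $\beta\cos\psi-t\sin\psi$, and the second expression is strictly decreasing. So $G_\beta$ is largest at $t=\beta\cot\psi$ and strictly decreases afterwards.

As $\kappa$ is strictly decreasing, the optimal $t$ solves $\kappa(t)=R_K$ when $R_K\le R_2$, and equals $\beta\cot\psi$ otherwise. Substitution gives the three expressions. ∎

The third expression is the capacity found in [5], and $R_2$ is the key threshold given there, namely $I(U;Z)-I(U;Y)$ for Costa's auxiliary variable. Theorem 9 shows that no smaller key rate suffices. Between $R_1$ and $R_2$, the optimal scheme is a dirty-paper code tuned to the noise level $\eta=t\tan\psi$, which exceeds the true level $\beta$.

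For example, take $v_Y=q$, $v_Z=0$ and $\Delta=(2-\sqrt2)q$. The full capacity of $0.292$ bit per symbol requires $0.792$ bit of key per symbol. With $0.292$ bit of key, the capacity is $0.208$ bit.

**Remark 10.** If the warden is noisier than the receiver, the third expression is achievable with near-perfect covertness and no key [5]. By Corollary 5, the capacity with perfect covertness is instead given by Theorem 9 with $\alpha=0$, and it is zero without a key. The equivalence of perfect and near-perfect realism in [10] thus has no analogue for such a warden.

### B. An active warden

Let $L=1$, $\alpha=0$, $\beta\in(0,1)$ and $\omega\in\{0,1\}$, and let the warden take the place of the channel. It knows the code and observes $(\Omega,T^n)$. It then forwards a sequence $Y^n$, chosen by any randomized rule such that

$$\|Y^n-T^n\|^2\le n\beta q\quad\text{almost surely}. \tag{18}$$

We require perfect covertness, the power constraint, and an error probability that vanishes uniformly over all such rules.

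**Theorem 11.** The closure of the set of pairs achievable against the active warden is $\overline{\mathcal S}$, evaluated at $\alpha=0$ and the given $\beta$.

We decode by angles, as in [8], and keep the additional key short by Ahlswede's elimination technique [20]. The principle that an adversary who cannot identify the codeword does no better than noise appears in [21].

*Proof.* Rescale so that $q=1$.

*1) Converse.* For $\beta'<\beta$, let the warden send $(1-\beta')T^n+\sqrt{\beta'(1-\beta')}\,N^n$ when this satisfies (18), and $T^n$ otherwise. Since $T^n\sim\gamma$, the distortion per symbol of the first choice tends to $\beta'$ in probability, so the second is used with vanishing probability.

Up to scaling, the first choice is $T(\beta')^n$, so Theorem 4 applies with $\beta'$. We can let $\beta'\uparrow\beta$, because $0\le G_{\beta'}-G_\beta\le\frac12\log(\beta/\beta')$ uniformly on $\mathcal D$.

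*2) The code.* Choose angles and rates as in Section V-B. With $\mu=\sqrt{1-\beta}\cos\theta$, we have $I(U;Y)=-\frac12\log(1-\mu^2)$. By (15), we can fix $\varepsilon\in(0,\mu/4)$ such that

$$R+R'<-\tfrac12\log\big(1-(\mu-4\varepsilon)^2\big). \tag{19}$$

Append to the key an independent uniform index $J\in[n^2]$, which selects one of $n^2$ independent codebooks. This adds a vanishing rate. Given $(K,J)$, the decoder looks for the unique codeword whose cosine with $Y^n$ is at least $\mu-3\varepsilon$.

*3) Reduction to finitely many attacks.* Let

$$\mathcal T=\big\{t^n:\ \big|\,\|t^n\|^2/n-1\big|\le n^{-1/4}\big\},$$

so that $\gamma(\mathcal T)\to1$. For $t^n\in\mathcal T$ and large $n$, (18) implies that $Y^n\ne0$ and

$$\Big\langle t^n,\frac{Y^n}{\|Y^n\|}\Big\rangle\ge\frac{\|t^n\|^2-n\beta+\|Y^n\|^2}{2\|Y^n\|}\ge\sqrt{\|t^n\|^2-n\beta}.$$

Fix an $\varepsilon$-net of the unit sphere with at most $(3/\varepsilon)^n$ points. The direction of $Y^n$ is within $\varepsilon$ of a point of

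$$\mathcal E(t^n)=\Big\{e\text{ in the net}:\ \langle t^n,e\rangle\ge\sqrt{\|t^n\|^2-n\beta}-\varepsilon\|t^n\|\Big\}.$$

Call an index $w=(m,m',k)$ of codebook $j$ *bad for $e$* if either of the following holds:

- its codeword has cosine below $\mu-2\varepsilon$ with $e$;
- another codeword with the same $(k,j)$ has cosine at least $\mu-4\varepsilon$ with $e$.

An index that is not bad for $e$ is decoded correctly from every direction within $\varepsilon$ of $e$.

Fix a value of $\Omega$, and let $\mathcal W$ be the set of indices compatible with it. By symmetry, the bounds below do not depend on this value. Define

$$\ell_j(t^n)=\frac1{|\mathcal W|}\sum_{w\in\mathcal W}\frac{p\big(t^n\,|\,U_j^n(w)\big)}{\gamma(t^n)},$$

and let $b_j(t^n,e)\le\ell_j(t^n)$ be the same sum restricted to the indices that are bad for $e$. Under $Q$, given $\Omega$, every attack has error probability at most

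$$Q(T^n\notin\mathcal T\,|\,\Omega)+\int_{\mathcal T}\ \max_{e\in\mathcal E(t^n)}\frac1{n^2}\sum_{j}b_j(t^n,e)\,d\gamma(t^n). \tag{20}$$

*4) Averaging over the codebooks.* The first term of (20) has mean $1-\gamma(\mathcal T)$, which tends to zero.

By Bayes' rule, $\mathbb E\,b_j(t^n,e)$ is the probability that an index is bad when its own codeword has law $\mathcal N(t^n\cos\theta,\,I\sin^2\theta)$ and the others are independent with law $\gamma$. Its own codeword has cosine at least $\mu-\varepsilon-o(1)$ with $e$, with probability tending to one. By the spherical cap estimate [22], each other codeword has cosine at least $\mu-4\varepsilon$ with probability at most $(1-(\mu-4\varepsilon)^2)^{n/2}e^{o(n)}$. With (19) and a union bound, we obtain

$$\mathbb E\,b_j(t^n,e)\le\xi_n\to0,$$

uniformly over $t^n\in\mathcal T$ and $e\in\mathcal E(t^n)$.

Now $b_j\le\min(b_j,1)+(\ell_j-1)^+$. The variables $\min(b_j,1)$ lie in $[0,1]$ and are independent over $j$. Hoeffding's lemma and the maximal inequality for sub-Gaussian variables give

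$$\mathbb E\max_{e\in\mathcal E(t^n)}\frac1{n^2}\sum_j\min\big(b_j(t^n,e),1\big)\le\xi_n+\sqrt{\frac{\log(3/\varepsilon)}{2n}}.$$

Also, $\mathbb E\int(\ell_j-1)^+d\gamma$ is the mean of the second quantity in (16), which vanishes. So the mean of (20) tends to zero.

We now select the codebooks as in Section V-C, with the average of (20) over $\Omega$ in place of $Q(\hat M\ne M)$, and build the encoder as in Section V-D. The code meets the power constraint, and it is perfectly covert because $\alpha=0$. Its law of $(M,K,J,T^n)$ is within $o(1)$ of $Q$ in total variation. Any attack followed by the decoder is a channel applied to these variables, so the error probability vanishes uniformly over attacks. ∎

## VII. Conclusion

By treating covertness as a realism constraint, we have determined the trade-off between message rate and key rate for covert writing on dirty paper when the warden is less noisy than the receiver. A transmitter short of key should code for a noisier receiver than the real one, and that same fictitious receiver gives the converse. The region for a noiseless warden also describes perfect covertness against any warden and, in the scalar case, steganography against an active one. Our converse does not cover near-perfect covertness over parallel channels on which the warden is sometimes the stronger party and sometimes the weaker. Causal knowledge of the interference also remains open.
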